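\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\bL}{\mathbf L}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\pdo}{$\Psi_H$DO}

\begin{document}
\title[Complex powers beyond the Rockland condition]{Complex powers and spectral asymptotics on Heisenberg manifolds beyond the Rockland condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Heisenberg calculus, complex powers, heat equation, Weyl asymptotics}

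\begin{abstract}
Ponge proved that the complex powers of a positive Rockland differential operator on a Heisenberg manifold form a holomorphic family of \pdo's. We remove the hypothesis on the principal symbol and determine all the nonnegative \pdo's whose complex powers belong to the calculus, on any closed Heisenberg or filtered manifold. Our results are: (i) the powers are finite sums of \pdo's if and only if the operator has closed range and splits into finitely many Rockland blocks, possibly of different orders; (ii) this is already forced by a single negative irrational power, and by no other real power; (iii) heat kernel expansions and Weyl asymptotics hold for operators with such blocks, which need not be hypoelliptic.
\end{abstract}
\maketitle

\section{Introduction}
A Heisenberg manifold is a manifold $M$ with a hyperplane bundle $H\subset TM$. Contact and CR manifolds are the chief examples. The natural operators on $M$ are studied with the Heisenberg calculus of Beals-Greiner~\cite{BG} and Taylor~\cite{Ta}, whose elements are called \pdo's.

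In~\cite[Thm.~1.4]{Po1} Ponge extended Seeley's theorem~\cite{Se} to this calculus. If $P$ is a positive differential operator of Heisenberg order $m$ and the principal symbol of $P+\partial_t$ is invertible, then $(P^s)_{s\in\C}$ is a holomorphic family of \pdo's of order $ms$. He derived the hypothesis from the Rockland condition when the Levi form has constant rank, and obtained heat kernel and Weyl asymptotics (see also~\cite{Po2}). Dave-Haller~\cite{DH2} extended these results to nonnegative Rockland differential operators on all closed filtered manifolds.

These theorems require an invertible principal symbol. This leaves out the horizontal sublaplacian in middle degree, the critical CR GJMS operator, and hypoelliptic operators such as $\square_b^2+\Delta_b$. The aim of this paper is to replace that requirement by a necessary and sufficient condition.

Throughout, $M^{d+1}$ is a closed filtered manifold of homogeneous dimension $Q$, with a smooth positive density and a Hermitian bundle $\cE$. Every Heisenberg manifold is filtered, with $Q=d+2$, whatever its Levi form. We write $\Psi^\mu=\Psi_H^\mu(M,\cE)$ and $C^\infty=C^\infty(M,\cE)$. The weighted Sobolev spaces are denoted $W^a$, and $\equiv$ means equality modulo smoothing operators. The algebra of finite sums of \pdo's of arbitrary complex orders is
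\[
 \cA=\sum_{\mu\in\C}\Psi^\mu .
\]

\subsection{Complex powers}
Let $P\in\Psi^m$, $m\in\R$, be nonnegative on $C^\infty$. We fix any nonnegative selfadjoint extension and define $P^s$ by the spectral theorem, with $P^s=0$ on $\ker P$. To say that $P^s\in\cA$ means that the domain of $P^s$ contains $C^\infty$ and that its restriction lies in $\cA$.

\begin{definition}
A Rockland block of $P$ of order $\mu\in m-\N_0$ is an orthogonal projection $\Pi\in\Psi^0$ of infinite rank such that
\[
 P\Pi\equiv\Pi P,\qquad P\Pi\in\Psi^\mu,\qquad P\Pi X\equiv\Pi\quad\text{for some }X\in\Psi^{-\mu}.
\]
We say that $P$ is Rockland by blocks if it has mutually orthogonal Rockland blocks $\Pi_1,\dots,\Pi_l$, $l\geq0$, of orders $m_1>\dots>m_l$, with $P\equiv P\Pi_1+\dots+P\Pi_l$.
\end{definition}

The usual Rockland condition is the case $l=1$, $\Pi_1=1$. The blocks are found one after the other by a test on principal symbols. If $P$ has exact order $m$ and $L$ is any positive Rockland operator of that order, then a first block splits off exactly when \emph{$P-\varepsilon L$ satisfies the Rockland condition for all small $\varepsilon>0$} (Proposition~\ref{prop:split}).

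\begin{theorem}\label{thm:main}
For a nonnegative $P\in\Psi^m$ the following are equivalent.

(i) $P^{-\alpha}\in\cA$ for one irrational number $\alpha>0$.

(ii) $P^s\in\cA$ for every $s\in\C$.

(iii) $P$ is Rockland by blocks and $P:C^\infty\to C^\infty$ has closed range.

(iv) We have $P^s=A_1(s)+\dots+A_l(s)+R(s)$ for all $s\in\C$, where $A_j(s)$ is a holomorphic family of \pdo's of order $m_js$, $m_j\in\R$, and $R(s)$ is a holomorphic family of smoothing operators.

When these hold, $P$ is essentially selfadjoint and one can take for $m_j$ the orders of the blocks.
\end{theorem}

In particular, we can say exactly when the conclusion of Ponge's theorem holds in its original form.

\begin{theorem}\label{thm:single}
For a nonnegative $P\in\Psi^m\setminus\Psi^{m-1}$ the following are equivalent.

(a) $(P^s)_{s\in\C}$ is a holomorphic family of \pdo's of order $ms$.

(b) $P^{-\alpha}$ is a \pdo, of any order, for one irrational $\alpha>0$.

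(c) $P:W^m\to L^2$ has closed range.
\end{theorem}

Condition (c) is the maximal estimate modulo the kernel, which may be infinite dimensional. The range of exponents in Theorem~\ref{thm:main}~(i) is optimal among real exponents.

\begin{proposition}\label{prop:sharp}
Let $s$ be real. If $s$ is rational or $s\geq0$, then on every $M$ there is a nonnegative \pdo\ $P$ with $P^s\in\cA$ which fails the conditions of Theorem~\ref{thm:main}. For rational $s$ we can take $P$ to be a differential operator whose inverse is a \pdo\ of negative order.
\end{proposition}

The examples for irrational $s>0$ do not have closed range. We leave open whether such an exponent suffices when closed range is assumed.

\subsection{Spectral asymptotics}
For the spectral asymptotics we need neither closed range nor any information on the bounded part of $P$.

\begin{theorem}\label{thm:weyl}
Let $P\in\Psi^m$ be nonnegative, with mutually orthogonal Rockland blocks $\Pi_1,\dots,\Pi_l$ of orders $m_1>\dots>m_l>0$, $l\geq1$. Assume that $P(1-\sum\Pi_j)$ has order $\leq0$. Then $P$ is essentially selfadjoint and has bounded essential spectrum. For $c$ large enough the following hold.

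1) For $\tau>0$ the operator $e^{-\tau P}1_{(c,\infty)}(P)$ has a smooth kernel $k_\tau$. As $\tau\to0^+$ we have, in the $C^\infty$ topology,
\[
 k_\tau(x,x)\sim\sum_{j=1}^l\sum_{k\geq0}\tau^{\frac{k-Q}{m_j}}a_{jk}(x)+\sum_{k\geq0}\tau^k\big(b_k(x)+c_k(x)\log\tau\big).
\]

2) The number $N(P;\lambda)$ of eigenvalues in $(c,\lambda]$ satisfies
\[
 N(P;\lambda)\sim\nu\,\lambda^{Q/m_l},\qquad
 \nu=\Gamma(1+Q/m_l)^{-1}\int_M\operatorname{tr}a_{l0}>0 .
\]
\end{theorem}

Thus the Weyl exponent is fixed by the smallest positive order of a block, and not by the order of $P$. For second order operators the hypothesis can be read on the principal symbol.

\begin{corollary}\label{cor:two}
Let $P$ be a nonnegative differential operator of exact Heisenberg order $2$, and let $L\in\Psi^2$ be a positive invertible Rockland operator. If $P-\varepsilon L$ satisfies the Rockland condition for all small $\varepsilon>0$, then Theorem~\ref{thm:weyl} holds with $l=1$ and $m_1=2$.
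\end{corollary}

This covers all the degrees excluded from the Weyl asymptotics of~\cite[Thms.~1.14, 1.15, 1.17]{Po1}.

\subsection{Earlier work and methods}
Outside the Rockland case, heat expansions for the Kohn Laplacian on nondegenerate CR manifolds were obtained by Hsiao-Huang-Shao~\cite{HHS}. Weyl laws on nilpotent groups are studied in~\cite{LMSZ}. The Weyl law for Rockland operators that are not differential, a special case of Theorem~\ref{thm:weyl}, is mentioned as missing in~\cite{Mc}. We have not found the implication (i)$\Rightarrow$(iii) in the literature, even for the trivial filtration.

Several of our tools are borrowed. Writing a \pdo\ as an integral of Schwartz families is due to Debord-Skandalis~\cite{DS} (see also~\cite{Ew}). The functional calculus for these families follows the ideas of Hulanicki~\cite{Hu} and Jaffard~\cite{Ja}. The splitting into blocks is modelled on Kato's reduction process~\cite{Ka} and on the diagonalization of Douglis-Nirenberg systems~\cite{Ko}. Generalized inverses in spectrally invariant algebras go back to Gramsch~\cite{Gr}.

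The converse rests on the following observation. The order of the product of $P^n$ with the $k$'th power of a component of $P^{-\alpha}$ is a convex function of $(n,k)$, and it is integer valued up to a linear term. By an argument of Thurston~\cite{Th} it is linear near the ray $n=\alpha k$. The irrationality of $\alpha$ then determines it there.

\subsection{Organization of the paper}
Section~\ref{sec:calc} reviews the calculus and Section~\ref{sec:S} develops the Schwartz families. Section~\ref{sec:rock} treats the powers of invertible \pdo's, and Section~\ref{sec:blocks} those of operators with Rockland blocks. The converse is proved in Section~\ref{sec:conv}. Sections~\ref{sec:spec} and~\ref{sec:geom} contain the spectral asymptotics and the geometric examples.

\section{Heisenberg calculus}\label{sec:calc}
\subsection{Exponential coordinates}
A filtration of $M$ is a flag of subbundles $0=H^0\subset\dots\subset H^r=TM$ with $[H^i,H^j]\subset H^{i+j}$. Choose a splitting $TM\simeq\bigoplus H^j/H^{j-1}$ and a connection preserving the grading. Let $\Phi_y$ be the exponential map at $y$. We use finitely many local graded trivializations, so that $\Phi_y$ is defined near $0$ in $\R^{d+1}$, whose coordinates have weights $w_0,\dots,w_d$. Put
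\[
 t.v=(t^{w_i}v_i),\qquad Q=\sum w_i,\qquad |v|=\max|v_i|^{1/w_i},\qquad\br v=1+|v|.
\]
The fibres of $\cE$ near $y$ are identified by unitary parallel transport from $y$.

For $z=\Phi_y(v')$, write the relation $\Phi_y(v)=\Phi_z(\theta)$ as $\theta=\Theta_y(v,v')$, or as $v=\Gamma_y(\theta,v')$. The operations of the tangent groupoid are smooth~\cite{EY1}. This means that the $i$'th components of $\Theta_y$ and $\Gamma_y$ vanish at the origin to weighted order $w_i$. Taylor's formula then gives the following, as long as $t.v$ and $t.v'$ stay in a small fixed ball.

\smallskip
(C1) The map $\Theta_y^t(v,v')=t^{-1}.\Theta_y(t.v,t.v')$ is smooth up to $t=0$. Its derivatives in $(y,t,v,v')$ grow at most polynomially in $(v,v')$.

(C2) Let $P$ be a differential operator of Heisenberg order $m$. In the coordinates $v\mapsto\Phi_y(t.v)$ the coefficients of $t^mP$ are finite sums of terms $t^jv^\gamma c(y,t.v)$, with $j\geq0$ and $c$ smooth.

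(C3) We have $|\Theta^t_y(v',v)|\leq C|\Theta^t_y(v,v')|$ and $\big||v|-|v'|\big|\leq C|\Theta_y^t(v,v')|$.

\smallskip
By scaling it is enough to check (C3) for $t=1$. The first bound holds because $\Theta_y(v',v)=\Theta_z(0,\theta)$. Since $\Gamma_y(0,v')=v'$, we have $|v_i-v'_i|\leq C|\theta|(|\theta|+|v'|)^{w_i-1}$. Hence $|v|\leq|v'|+C|\theta|$, and we may exchange $v$ and $v'$.

\subsection{The calculus}
We use the calculus of van Erp-Yuncken~\cite{EY2}, in the form given in~\cite{DH1,DH2}. An operator is in $\Psi^\mu$ when its kernel $k$ is smooth off the diagonal and
\[
 k(\Phi_y(v),y)\sim\sum_{j\geq0}k_j(y,v).
\]
Here $k_j$ is smooth for $v\neq0$ and homogeneous of degree $j-\mu-Q$ in $v$ modulo smooth functions, and the remainders are arbitrarily differentiable. As in~\cite[Sect.~5]{Po1}, a family is holomorphic when the order, the kernel off the diagonal, the $k_j$, their defects of homogeneity and the remainders all depend holomorphically on the parameter. This is preserved by left multiplication by differential operators.

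We rely on the following known results.

\smallskip
(F1) The classes $\Psi^\mu$ behave as usual under products and adjoints. They are asymptotically complete and $\bigcap_k\Psi^{\mu-k}=\Psi^{-\infty}$. An element of $\Psi^\mu$ maps $W^a$ to $W^{a-\Re\mu}$, the embeddings of the scale $W^a$ are compact, and $\bigcap W^a=C^\infty$~\cite{EY2,DH1}.

(F2) An operator $T\in\Psi^\mu$ has a two-sided parametrix in $\Psi^{-\mu}$ if and only if $T$ and $T^*$ satisfy the Rockland condition. For $\mu=0$ this is equivalent to $T$ being Fredholm on $L^2$~\cite{CGGP,DH1,Ew}.

(F3) Fix a Rockland differential operator $\Delta\geq1$ of even order $\kappa>0$, and put $\Lambda=\Delta^{1/\kappa}$. Then $\Lambda^s\in\Psi^s$, and $\|u\|_a=\|\Lambda^au\|$ is a norm on $W^a$. The heat kernel of $\Delta$, extended by zero for $\tau\leq0$, is smooth away from $\{x=y,\ \tau=0\}$. There it has an expansion in terms $k_j(y,v,\tau)$ which vanish for $\tau<0$ and are homogeneous of degree $j-Q$, the weight of $\tau$ being $\kappa$ (\cite{BGS} and~\cite[Thms.~1, 2 and their proofs]{DH2}).

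\section{Schwartz families of smoothing operators}\label{sec:S}
\subsection{The algebra $\cS$}
Fix a real cut-off function $\chi$ on $M\times M$, equal to $1$ near the diagonal and supported close to it. Put $\chi_y=\chi(\cdot,y)$. We consider families $F=(F_t)_{0<t\leq1}$ of operators whose kernels are smooth in $(x,y,t)$. Such a family is \emph{negligible} if all the derivatives of its kernel are $O(t^\infty)$. Set
\[
 F^\sharp(y,t,v)=t^Q(\chi F_t)(\Phi_y(t.v),y).
\]

\begin{definition}
$\cS$ consists of the families such that the kernel $(1-\chi)F_t$ is negligible and $\br v^k\partial^\gamma_{y,t,v}F^\sharp$ is bounded for all $k$ and $\gamma$.
\end{definition}

These bounds define increasing norms $\|F\|_k$ that make $\cS$ a Fr\'echet space. It contains the negligible families and does not depend on $\chi$. The function $F^\sharp$ extends smoothly to $t=0$, and it vanishes there if and only if $F\in t\cS$. Below, $k'$ denotes a large enough integer.

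Let $U_{y,t}$ be the unitary map from sections supported near $y$ to functions on $\R^{d+1}$ induced by $v\mapsto\Phi_y(t.v)$. For $F\in\cS$ put
\[
 K_{y,t}=U_{y,t}\,\chi_yF_t\chi_y\,U_{y,t}^* .
\]
Up to smooth factors depending on $(y,t.v,t.v')$, its kernel is $F^\sharp(\Phi_y(t.v'),t,\Theta^t_y(v,v'))$, computed with a larger cut-off. So (C1) and (C3) give
\begin{equation}\label{eq:K}
 |\partial^\gamma_{y,t,v,v'}K_{y,t}(v,v')|\leq C\|F\|_{k'}\br{\Theta^t_y(v,v')}^{-k}\br{v'}^{N_\gamma},\qquad N_0=0 .
\end{equation}
The Jacobian of $v\mapsto\Theta_y^t(v,v')$ is bounded below. Schur's test and (C3) therefore give the following, uniformly in $(y,t)$.

\smallskip
(K1) The operators $F_t$ and $K_{y,t}$, and each iterated commutator of $K_{y,t}$ with $\br v$, have $L^2$ norm at most $C\|F\|_{k'}$.

(K2) For each $\gamma$ and each Schwartz seminorm $p$ there is an $N$ such that $p\big((\partial^\gamma_{y,t}K_{y,t})g\big)\leq C\|F\|_{k'}\|\br v^Ng\|_{L^2}$.

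\begin{lemma}\label{lem:S}
1) $\cS$ is a Fr\'echet $*$-algebra, stable under multiplication by $t^\kappa\Delta$.

2) For $0<\varepsilon\leq1$ we have
\begin{equation}\label{eq:point}
 |F^\sharp(y,t,v)|\leq C\varepsilon^{-(d+1)}\|F_t\|+C\varepsilon\|F\|_{k'} .
\end{equation}
For each $k$ there is $\vartheta>0$ with $\|F\|_k\leq C(\sup_t\|F_t\|)^\vartheta\|F\|_{k'}^{1-\vartheta}$.

3) If $F_t=0$ for $t\geq\frac12$, extend $F$ by zero and put $F^\lambda_t=F_{\lambda t}$. Then $\|F^\lambda\|_k\leq C(\lambda+\lambda^{-1})^{c_k}\|F\|_k$ for all $\lambda>0$.
\end{lemma}
\begin{proof}
1) Kernels in $\cS$ have derivatives bounded by powers of $t^{-1}$, so a product with a negligible family is negligible. Inserting a smaller cut-off, we see that $F_tG_t(\cdot,y)$ differs negligibly from $\chi_yF_t\chi_y\cdot\chi_yG_t(\cdot,y)$. Then (K2) shows that the product is continuous. Adjoints are handled by~\eqref{eq:K} at $v=0$, and $t^\kappa\Delta$ by (C2).

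2) Up to a smooth invertible factor, $F^\sharp(y,t,v)$ is $K_{y,t}(v,0)$. Testing $K_{y,t}$ on the characteristic functions of cubes of side $\varepsilon$ about $0$ and $v$ gives~\eqref{eq:point}. The same test applies to $F_t$ off the diagonal. Now optimize in $\varepsilon$, and use the usual interpolation inequalities for derivatives and weights.

3) We have $(F^\lambda)^\sharp(y,t,v)=\lambda^{-Q}F^\sharp(y,\lambda t,\lambda^{-1}.v)$.
\end{proof}

\begin{lemma}\label{lem:fc}
If $F\in\cS$ is selfadjoint and $f\in C_c^\infty(\R\setminus0)$, then $f(F)\in\cS$ and $\|f(F)\|_k\leq C_f(1+\|F\|_{k'})^{k'}$.
\end{lemma}
\begin{proof}
Apply the Helffer-Sj\"ostrand formula to $f(x)/x$. It is then enough to show, for $0<|\Im z|\leq1$, that the norms of $(F-z)^{-1}F$ in $\cS$ are bounded by polynomials in $|\Im z|^{-1}$ and the norms of $F$. All the bounds below are of this type.

Let $g=t^{Q/2}U_{y,t}\chi_yF_t(\cdot,y)$ and $h=(K_{y,t}-z)^{-1}g$. By (K1) and the commutator formula for a resolvent, $(K_{y,t}-z)^{-1}$ is bounded on each space $\br v^{-N}L^2$. The identity $h=z^{-1}(K_{y,t}h-g)$ and (K2) then bound $h$ in the Schwartz space. Differentiating $(K_{y,t}-z)h=g$ in $(y,t)$ bounds the derivatives of $h$ in the same way, by induction.

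So $G_t(\cdot,y)=t^{-Q/2}U_{y,t}^*h$ defines $G\in\cS$ with $(\chi_yF_t\chi_y-z)G_t(\cdot,y)=\chi_yF_t(\cdot,y)$. Hence $R=F-(F-z)G$ is negligible. The $t$-derivatives of $(F_t-z)^{-1}$ are bounded on $L^2$ by powers of $t^{-1}$. Therefore
\[
 (F-z)^{-1}R=z^{-1}\big(F(F-z)^{-1}R-R\big)
\]
is negligible too. Finally, $(F-z)^{-1}F=G+(F-z)^{-1}R$.
\end{proof}

\subsection{Schwartz families and \pdo's}
\begin{lemma}\label{lem:int}
1) Let $F(s)\in\cS$ and $\mu(s)$ be holomorphic in $s$, with $\Re\mu(s)<0$. Then $\int_0^1t^{-\mu(s)}F_t(s)\frac{dt}t$ is a holomorphic family of order $\mu(s)$.

2) Every $T\in\Psi^\mu$ with $\Re\mu<0$ is such an integral, with $F_t=0$ for $t\geq\frac12$.
\end{lemma}
\begin{proof}
1) Expand $F^\sharp\sim\sum t^jf_j(y,v)$. The $j$'th term contributes
\begin{equation}\label{eq:kj}
 \int_0^1t^{j-\mu-Q}f_j(y,t^{-1}.v)\frac{dt}t .
\end{equation}
This is smooth for $v\neq0$, and homogeneous of degree $j-\mu-Q$ modulo smooth functions. The Taylor remainders contribute arbitrarily differentiable kernels. All of these are holomorphic in $s$.

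2) Cut off each $k_j$ near $v=0$, and put $f_j=(j-\mu-Q-\sum w_iv_i\partial_{v_i})k_j$. This function is smooth and compactly supported, and \eqref{eq:kj} equals $k_j$. Borel's lemma gives $F\in\cS$ with these Taylor coefficients and vanishing for $t\geq\frac12$. Its integral differs from $T$ by a smoothing operator $R$. We absorb $R$ by adding $b(t)R$ to $F$, for a suitable $b\in C_c^\infty(0,\frac12)$.
\end{proof}

Fix $\psi\in C_c^\infty(0,\frac12)$ with $\psi\geq0$ and $\int\psi(t)\frac{dt}t=1$. As $\Lambda\geq1$, we have $\psi(t\Lambda)=0$ for $t\geq\frac12$, and
\begin{equation}\label{eq:LP}
 \int_0^1\psi(t\Lambda)\frac{dt}t=1 .
\end{equation}

\begin{lemma}\label{lem:LP}
If $T\in\Psi^\mu$, then $t^\mu T\psi(t\Lambda)\in\cS$.
\end{lemma}
\begin{proof}
In (F3) the functions $k_j(y,\cdot,1)$ are Schwartz functions, because $k_j$ is homogeneous and flat at $\tau=0$ for $v\neq0$. The remainders vanish to high order at $\tau=0$. Hence $e^{-t^\kappa\Delta}\in\cS$. By Lemma~\ref{lem:fc}, $\psi_N(t\Lambda)\in\cS$ for all $N\in\Z$, where $\psi_N(x)=x^{\kappa N}\psi(x)$.

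Fix $k$. We may replace $(T,\psi)$ by $(T\Delta^{-N},\psi_N)$, and so assume that $\Re\mu$ is as negative as we wish. With $F$ as in Lemma~\ref{lem:int},
\[
 t^\mu T\psi(t\Lambda)=\int_0^\infty\lambda^{-\mu}F_{\lambda t}\,\psi(t\Lambda)\frac{d\lambda}\lambda .
\]
By Lemma~\ref{lem:S} the part $\lambda\leq1$ converges for $\|\cdot\|_k$. So does the part $\lambda\geq1$, since for every $N$ we have
\[
 F_{\lambda t}\,\psi(t\Lambda)=\lambda^{-\kappa N}\big(F\,(t^\kappa\Delta)^N\big)^\lambda_t\,\psi_{-N}(t\Lambda),
\]
and the exponent in Lemma~\ref{lem:S}~3) does not depend on $N$.
\end{proof}

For a linear map $T:C^\infty\to L^2$ we set
\[
 \omega(T)=\inf\{a\in\R;\ \|Tu\|\leq C\|u\|_a\ \text{for some $C$ and all $u$}\}.
\]

\begin{lemma}\label{lem:order}
Let $T\equiv\sum T_i$, with $T_i\in\Psi^{\mu_i}\setminus\Psi^{\mu_i-1}$ and the $\mu_i$ distinct modulo $\Z$. Then $\omega(T)=\max\Re\mu_i$. Moreover, a compact element of $\Psi^0$ lies in $\Psi^{-1}$.
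\end{lemma}
\begin{proof}
Let $b=\max\Re\mu_i$, so that $\omega(T)\leq b$. After multiplying on the right by a power of $\Lambda$ we may assume $b<0$. Put $F^i=t^{\mu_i}T_i\psi(t\Lambda)$. If $\omega(T)<b$, then $\|\sum t^{b-\mu_i}F^i_t\|\to0$. Apply~\eqref{eq:point} to this sum, with the scalar factors frozen at each $t$. We obtain
\[
 \sum_{\Re\mu_i=b}t^{-\sqrt{-1}\,\Im\mu_i}(F^i)^\sharp(y,0,v)\longrightarrow0\qquad\text{as }t\to0 .
\]
These characters are distinct, so $F^i\in t\cS$ for each such $i$. Then \eqref{eq:LP} and Lemma~\ref{lem:int} give $T_i\in\Psi^{\mu_i-1}$, a contradiction.

If $T\in\Psi^0$ is compact, then $\|t^{-1}T\Lambda^{-1}\psi(t\Lambda)\|\to0$, and the same argument applies to $T\Lambda^{-1}$.
\end{proof}

Consequently $\cA/\Psi^{-\infty}$ is graded by the order modulo $\Z$. Also, $T\in\cA$ is smoothing if and only if $\omega(T)=-\infty$. For $S,T\in\cA$ we have
\begin{equation}\label{eq:omega}
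 \omega(ST)\leq\omega(S)+\omega(T),\qquad\omega(T^*T)=2\omega(T).
\end{equation}
The last equality follows from $\|Tu\|^2=\br{T^*Tu,u}$. By subadditivity and repeated squaring, $\omega(T^j)=j\omega(T)$ whenever $T^*\equiv T$.

\begin{lemma}\label{lem:zero}
$\Psi^0$ is a Fr\'echet algebra, closed under the holomorphic functional calculus of $\mathcal L(L^2)$. Holomorphic maps into it are holomorphic families of \pdo's.
\end{lemma}
\begin{proof}
Use the norms $\|T\|+\|t^{-\kappa}\Delta^{-1}T\psi(t\Lambda)\|_k$. Completeness and the last assertion follow from~\eqref{eq:LP} and Lemma~\ref{lem:int}. By the closed graph theorem the product is separately continuous, hence continuous. If $T\in\Psi^0$ is invertible on $L^2$, then $T^{-1}\in\Psi^0$ by (F2). So the invertible elements form an open set. In a Fr\'echet algebra this implies that inversion is continuous (see~\cite{Gr}), and Cauchy integrals then converge in $\Psi^0$.
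\end{proof}

\section{Complex powers of invertible \pdo's}\label{sec:rock}
We call $L\in\Psi^\mu$, $\mu\in\R$, a \emph{reference operator} if it is nonnegative and has an inverse in $\Psi^{-\mu}$. Such an operator is essentially selfadjoint. By Lemma~\ref{lem:zero}, any $L\in\Psi^\mu$ with $L\geq c\Lambda^\mu$, $c>0$, is a reference operator. We write $\varpi(x)=x+x^{-1}$ for $x>0$, and $\varpi(0)=1$.

\begin{proposition}\label{prop:fL}
Let $L$ be a reference operator of order $\mu>0$, and let $T\in\Psi^\nu$, $\nu\in\R$. Then $f\mapsto t^\nu Tf(t^\mu L)$ maps $C_c^\infty(0,\infty)$ continuously into $\cS$.
\end{proposition}
\begin{proof}
We may take $f$ real. Put $Z=t\Lambda$ and $\bL=t^\mu L$. For $j\in\Z$ the norms $\|Z^{\mu j}u\|$ and $\|\bL^ju\|$ are equivalent, uniformly in $t$. So for $a\in\mu\N_0$ the operators
\[
 \varpi(Z)^af(\bL),\qquad\varpi(Z)^a\bL\varpi(Z)^{-a-\mu},\qquad|\Im z|\,\varpi(Z)^a(\bL-z)^{-1}\varpi(Z)^{-a}
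\]
are bounded uniformly in $t$ and $z$. For small $\delta>0$ let
\[
 E_\delta=\int_\delta^{1/\delta}\psi(\lambda Z)\frac{d\lambda}\lambda,\qquad F_\delta=E_\delta\bL E_\delta,\qquad G_\delta=t^\nu TE_{\sqrt\delta}\,f(F_\delta).
\]
By Lemmas~\ref{lem:S}, \ref{lem:fc} and~\ref{lem:LP}, these families are in $\cS$, and each of their norms is bounded by a power of $\delta^{-1}$.

The operator $E_\delta$ is a function of $Z$ with values in $[0,1]$. This function equals $1$ where $\varpi\leq c/\delta$ and vanishes where $\varpi\geq C/\delta$. Hence $\|(\bL-F_\delta)\varpi(Z)^{-a-\mu}\|=O(\delta^a)$. It follows that, for every $a\in\mu\N$,
\[
 \big\|(F_\delta-z)^{-1}(\bL-F_\delta)(\bL-z)^{-1}Z^\nu E_{\sqrt\delta}\big\|\leq C|\Im z|^{-2}\delta^{(a-\mu-|\nu|)/2}.
\]
The Helffer-Sj\"ostrand formula gives $\|(f(F_\delta)-f(\bL))Z^\nu E_{\sqrt\delta}\|=O(\delta^\infty)$. We also have $\|Z^\nu(1-E_{\sqrt\delta})f(\bL)\|=O(\delta^\infty)$, and $t^\nu TZ^{-\nu}=T\Lambda^{-\nu}$ is bounded. Therefore
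\[
 \sup_t\|(G_\delta)_t-t^\nu Tf(\bL)\|=O(\delta^\infty).
\]
Lemma~\ref{lem:S}~2) now gives $\|G_\delta-G_{\delta/2}\|_k=O(\delta^\infty)$ for all $k$. So $G_{2^{-j}}$ converges in $\cS$ to $t^\nu Tf(\bL)$. Continuity in $f$ follows from the closed graph theorem.
\end{proof}

\begin{proposition}\label{prop:Ls}
If $L$ is a reference operator of order $\mu\in\R$ and $T\in\Psi^0$, then $(TL^s)_{s\in\C}$ is a holomorphic family of order $\mu s$.
\end{proposition}
\begin{proof}
For $\mu=0$ use Lemma~\ref{lem:zero}, and for $\mu<0$ pass to $L^{-1}$. Let $\mu>0$. Choose $f\in C_c^\infty(0,\infty)$ supported below the spectrum of $L$, with $\int_0^\infty f(t^\mu)\frac{dt}t=1$. With $f_s(x)=x^sf(x)$, the spectral theorem gives
\begin{equation}\label{eq:Ls}
 TL^s=\int_0^1t^{-\mu s}\,Tf_s(t^\mu L)\frac{dt}t .
\end{equation}
By Proposition~\ref{prop:fL} and Lemma~\ref{lem:int}, $\Delta^{-N}TL^s$ is a holomorphic family of order $\mu s-\kappa N$ for $\mu\Re s<\kappa N$. It remains to multiply by $\Delta^N$.
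\end{proof}

\section{Rockland blocks and complex powers}\label{sec:blocks}
In this section and the next one, $P\in\Psi^m$ is nonnegative.

\subsection{Splitting off a block}
\begin{lemma}\label{lem:L}
If $\Pi$ is a Rockland block of $P$ of order $\mu$, then there is a reference operator $L$ of order $\mu$ which commutes with $\Pi$ and satisfies $\Pi L\equiv P\Pi$.
\end{lemma}
\begin{proof}
Let $\Pi'=1-\Pi$. The operator $L'=\Pi\Lambda^\mu\Pi+\Pi'\Lambda^\mu\Pi'$ is the mean of $\Lambda^\mu$ and its conjugate by $2\Pi-1$. So $L'\geq\frac12\Lambda^\mu$, and $L'$ is a reference operator. The nonnegative operator $L_0=\Pi P\Pi+\Pi'L'$ has the parametrix $\Pi X\Pi+\Pi'L'^{-1}$. Its kernel is thus finite dimensional and smooth, and it is invariant under $\Pi$. We obtain $L$ by adding to $L_0$ the projection onto this kernel.
\end{proof}

\begin{proposition}\label{prop:split}
Assume $P\notin\Psi^{m-1}$ and let $L$ be a reference operator of order $m$. The following are equivalent.

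(1) $P-\varepsilon L$ satisfies the Rockland condition for all small $\varepsilon>0$.

(2) $F=L^{-1/2}PL^{-1/2}$ has no essential spectrum in some interval $(0,c)$.

(3) There is $X\in\Psi^{-m}$ with $PXP-P\in\Psi^{m-1}$.

(4) $P$ has a Rockland block $\Pi$ of order $m$ with $P(1-\Pi)\in\Psi^{m-1}$.

If in addition $P=\Pi'P\Pi'$ for an orthogonal projection $\Pi'\in\Psi^0$, then we can take $\Pi\leq\Pi'$.
\end{proposition}
\begin{proof}
The equivalence of (1) and (2) is (F2), and (4) clearly implies (3). If (3) holds, then $F$ has a generalized inverse in the Calkin algebra, which gives (2). If (2) holds, choose $c'\in(0,c)$ outside the spectrum of $F$, and let $g(x)=x^{-1}1_{(c',\infty)}(x)$. Then $g(F)\in\Psi^0$, and $Fg(F)F-F$ is compact, so of order $-1$. This gives (3).

Assume (3), and let $p$ and $x$ be the principal symbols of $P$ and $X$. Then $e=px$ is an idempotent and $ep=p$. The symbol $1+(e-e^*)^*(e-e^*)$ is invertible by Lemma~\ref{lem:zero}. Kaplansky's formula
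\begin{equation}\label{eq:kap}
 \pi=ee^*\big(1+(e-e^*)^*(e-e^*)\big)^{-1}
\end{equation}
gives a selfadjoint idempotent with $\pi e=e$ and $e\pi=\pi$. Thus $\pi p=p\pi=p$ and $p(x\pi)=\pi$. In other words, $\pi\neq0$ and $p$ is invertible in the corner defined by $\pi$.

A selfadjoint lift of $\pi$ has essential spectrum in $\{0,1\}$. Taking a spectral projection, we get an orthogonal projection $\Pi\in\Psi^0$ with symbol $\pi$. The operator $a=\Pi P\Pi$ has a parametrix $a'\in\Pi\Psi^{-m}\Pi$ in its corner. Moreover $a_1=(1-\Pi)P(1-\Pi)$ is in $\Psi^{m-1}$, and $b=(1-\Pi)P\Pi$ is in $\Psi^{m-k}$ for some $k\geq1$. Put $Y=ba'-(ba')^*\in\Psi^{-k}$. Modulo $\Psi^{m-2k}$,
\[
 (1-\Pi)e^{-Y}Pe^Y\Pi=b+a_1ba'-ba'a\in\Psi^{m-k-1}.
\]
So replacing $\Pi$ by $e^Y\Pi e^{-Y}$ increases $k$ by one and changes $\Pi$ by an operator of order $-k$.

By asymptotic completeness we obtain a selfadjoint $E\in\Psi^0$ with symbol $\pi$ such that $E^2\equiv E$ and $PE\equiv EP$. Take $c''\in(0,1)$ outside the spectrum of $E$, and now let $\Pi=1_{(c'',\infty)}(E)$. Then $\Pi-E=(E^2-E)h(E)$ with $h$ holomorphic near the spectrum. Hence $\Pi\equiv E$, and $\Pi$ satisfies (4).

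If $P=\Pi'P\Pi'$, then $\pi$ lies under the symbol of $\Pi'$, and the whole construction can be made in $\Pi'\Psi^0\Pi'$.
\end{proof}

\subsection{Complex powers}
We say that $P$ is \emph{regular} if $C^\infty$ lies in the domain of every $P^s$. By the closed graph theorem, each $\varpi(P)^N$ is then bounded from some $W^a$ to $L^2$.

\begin{lemma}\label{lem:pert}
Let $P$ be regular, and let $\Pi$ and $L$ be as in Lemma~\ref{lem:L}. For every $a$, the family $D(s)=P^s\Pi-\Pi L^s$ is holomorphic with values in $\mathcal L(W^{-a},L^2)$. If $\mu\neq0$, its norm is $O(1+|s|)$ on vertical strips.
\end{lemma}
\begin{proof}
The operator $R=P\Pi-\Pi L$ is smoothing. Let $\phi_s(x,y)=(x^s-y^s)/(x-y)$, with $0^s=0$. For $x\geq0$, $y>0$ and $|\Re s|\leq N-1$ we have
\[
 |\phi_s(x,y)|\leq C(1+|s|)\varpi(x)^N\varpi(y)^N .
\]

If $\mu\neq0$, then $L$ has an orthonormal basis of smooth eigenvectors $e_k$, with eigenvalues $y_k$. Since $(P-y_k)\Pi e_k=Re_k$, we get $D(s)e_k=\phi_s(P,y_k)Re_k$. The operators $\varpi(P)^NR\,\varpi(L)^{N'}$ are all Hilbert-Schmidt. So $D(s)\varpi(L)^{N'}$ is a holomorphic family of Hilbert-Schmidt operators, of norm $O(1+|s|)$. This proves the claim, because $\varpi(L)^{N'}$ is an isomorphism from $L^2$ onto $W^{-|\mu|N'}$.

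If $\mu=0$, write $R=(P-z)\Pi+\Pi(z-L)$. Integrating along a contour in $\Re z>0$ around the spectrum of $L$, we find
\[
 D(s)=\frac1{2\pi i}\oint\phi_s(P,z)R(z-L)^{-1}dz .
\]
The claim follows, since $(z-L)^{-1}$ is continuous with values in $\Psi^0$.
\end{proof}

\begin{proposition}\label{prop:direct}
Let $P$ be regular and Rockland by blocks, and let $L_j$ be associated with $\Pi_j$ by Lemma~\ref{lem:L}. Then
\begin{equation}\label{eq:Ps}
 P^s=\sum_{j=1}^l\Pi_jL_j^s+R(s),
\end{equation}
where $R(s)$ is a holomorphic family of smoothing operators. If no $m_j$ is zero, then $R(s)$ grows at most polynomially on vertical strips.
\end{proposition}
\begin{proof}
Put $\Pi_\infty=1-\sum\Pi_j$. Then $P^s\Pi_\infty=P^{s-1}(P\Pi_\infty)$, and $P\Pi_\infty$ is smoothing. Together with Lemma~\ref{lem:pert}, this shows that $R(s)$ is holomorphic in $\mathcal L(W^{-a},L^2)$ for every $a$, with the stated growth. As $\Pi_j$ commutes with $L_j$, we have $R(s)^*=R(\bar s)$. So the same holds in $\mathcal L(L^2,W^a)$, and by interpolation in $\mathcal L(W^{-a/2},W^{a/2})$.
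\end{proof}

\begin{lemma}\label{lem:closed}
If $P$ is Rockland by blocks, then it is essentially selfadjoint. If moreover $P:C^\infty\to C^\infty$ has closed range, then $P$ is regular.
\end{lemma}
\begin{proof}
The operator $P$ is a bounded perturbation of the orthogonal sum $\sum\Pi_jL_j$, which is essentially selfadjoint.

Let $\Pi=\sum\Pi_j$. In its corner, $a=\Pi P\Pi$ has the parametrix $\sum\Pi_jL_j^{-1}$. After removing from $\Pi$ the finite dimensional smooth kernel of $a$, we may assume that $a$ has an inverse $a^{-1}\in\Pi\cA\Pi$. The operator $b=\Pi P(1-\Pi)$ is smoothing. Put $T=1+a^{-1}b$, whose inverse is $1-a^{-1}b$. Then
\[
 P=T^*(a+a_1)T,\qquad a_1=(1-\Pi)P(1-\Pi)-b^*a^{-1}b\equiv0 .
\]
If $P$ has closed range in $C^\infty$, then so does $a_1$. Being a compact operator on the Fr\'echet space $C^\infty$, it then has finite rank, and its partial inverse is smoothing. We thus obtain $G\in\cA$ with $PGP=P$ and $GP\equiv\Pi$.

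Now $J=1-GP$ is an idempotent in $\Psi^0$ whose range in $L^2$ is $\ker P$. By~\eqref{eq:kap}, the orthogonal projection $\Pi_0$ onto $\ker P$ is in $\Psi^0$. Since $J^*(1-\Pi_0)=0$, we have $1-\Pi_0=PG^*(1-\Pi_0)$ on $C^\infty$. So $P^{-1}=(1-\Pi_0)G^*(1-\Pi_0)$ preserves $C^\infty$, and $P$ is regular.
\end{proof}

\section{Operators with a pseudodifferential irrational power}\label{sec:conv}
Assume that $\alpha>0$ is irrational and that $A=P^{-\alpha}$ lies in $\cA$. Both $A$ and $P$ preserve $C^\infty$, so $P$ is regular.

We use the following interpolation fact. Let $T$ be such that every $P^sT$ is continuous from $C^\infty$ to $L^2$. Then \emph{the set of $(s,a)\in\R^2$ for which $P^sT$ is bounded from $W^a$ to $L^2$ is convex}. To see this, apply the three lines theorem to $\br{T\Lambda^{-a(z)}u,P^{\overline{s(z)}}u'}$, with $a(z)$ and $s(z)$ affine. Here $u$ is a finite sum of eigenvectors of $\Lambda$, and the spectral support of $u'$ for $P$ is compact in $(0,\infty)$.

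\subsection{The spectral gap}
\begin{proposition}\label{prop:gap}
Let $\Pi'\in\Psi^0$ be an orthogonal projection which commutes with $P$ and $A$ modulo smoothing operators. Assume that $P'=\Pi'P\Pi'$ has exact order $\mu$. Then $F=\Lambda^{-\mu/2}P'\Lambda^{-\mu/2}$ has no essential spectrum in some interval $(0,c)$.
\end{proposition}
\begin{proof}
For integers $j\geq1$ we have $\omega(P^j\Pi')=\omega(P'^j)=\mu j$. By convexity,
\begin{equation}\label{eq:conv}
 P^s\Pi'\in\mathcal L(W^{\mu s},L^2)\ \text{ for }s\geq0,\qquad\omega(P^s\Pi')=\mu s\ \text{ for }s\geq1 .
\end{equation}

Grade $\cA/\Psi^{-\infty}$ by the real part of the order modulo $\Z$, and let $B$ be the component of $\Pi'A\Pi'$ of class $-\mu\alpha$. The grading is compatible with products and adjoints, and $P'$ and $\Pi'$ are homogeneous for it. Hence
\[
 B^*\equiv B\equiv\Pi'B\Pi',\qquad BP'\equiv P'B .
\]
For integers $n,k\geq1$ put
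\[
 T_{n,k}=P'^nB^k,\qquad h(n,k)=\omega(T_{n,k})-\mu(n-k\alpha).
\]
By Lemma~\ref{lem:order}, $h$ takes its values in $\Z\cup\{-\infty\}$. By~\eqref{eq:omega} it is subadditive, and it satisfies $h(jn,jk)=jh(n,k)$ and $h(n+1,k)\leq h(n,k)$.

\smallskip
\emph{Step 1: we have $h\geq0$.} Let $N\geq\alpha+1$ be an integer, and put $\gamma=N-\alpha$. The operator $P^\gamma\Pi'\equiv P'^N\Pi'A\Pi'$ is in $\cA$, and $\omega(P^\gamma\Pi')=\mu\gamma$. Its component of class $\mu\gamma$ is $T_{N,1}$. The other components lie in other classes, so for them $\omega<\mu\gamma$. Taking $k$'th powers, we get
\begin{equation}\label{eq:lead}
 \omega\big(T_{Nk,k}-P^{k\gamma}\Pi'\big)<\mu k\gamma .
\end{equation}
Together with~\eqref{eq:conv} this gives $h(Nk,k)=0$. Since $N$ can be arbitrarily large and $h$ is nonincreasing in $n$, we have $h\geq0$. From now on $N$ is fixed.

\smallskip
\emph{Step 2: there are integers $a$ and $b$ such that $h(n,k)=an+bk$ whenever $n/k$ is close to $\alpha$.} The function $\eta(n/k)=h(n,k)/k$ is well defined, finite and convex on the positive rationals. It therefore extends to a locally Lipschitz convex function on $(0,\infty)$.

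Two consecutive convergents of the continued fraction of $\alpha$ lie on opposite sides of $\alpha$, and the corresponding vectors $(n,k)$ form a basis of $\Z^2$. Since $h$ is integer valued, the chord of $\eta$ joining them has an equation $x\mapsto ax+b$ with $a,b\in\Z$. The Lipschitz bound leaves only finitely many possible pairs $(a,b)$. So one pair occurs infinitely often, and $\eta(x)=ax+b$ at infinitely many points on each side of $\alpha$. By convexity this holds on a neighbourhood of $\alpha$.

\smallskip
\emph{Step 3: we have $a=b=0$.} Take $n/k$ close to $\alpha$ with $k$ large, so that Step~2 applies to $(n,k+1)$ and to $(n-j,k)$ for $0\leq j\leq N$. For $j=1,\dots,N$ we then have
\[
 \omega(P^jT_{n-N,k})=\omega(T_{n,k})-(N-j)(\mu+a).
\]
As $1\leq\gamma\leq N$, convexity gives
\[
 \omega(P^\gamma T_{n-N,k})\leq\omega(T_{n,k})-\alpha(\mu+a).
\]
Now $P^\gamma T_{n-N,k}\equiv\Pi'A\Pi'T_{n,k}$, and $T_{n,k+1}$ is one of the components of this operator. By Lemma~\ref{lem:order} the same bound holds for $\omega(T_{n,k+1})$. But $\omega(T_{n,k+1})=\omega(T_{n,k})-\mu\alpha+b$. Hence $a\alpha+b\leq0$. On the other hand, $a\alpha+b=\eta(\alpha)\geq0$ by Step~1. So $a\alpha+b=0$, and $a=b=0$ because $\alpha$ is irrational.

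\smallskip
\emph{Step 4: conclusion.} Choose $n/k$ close to $\alpha$ with $\beta=k\alpha-n\geq1$, and let $T=T_{n,k}$. By Step~3, $\omega(T)=-\mu\beta$. Since $T\equiv\Pi'T$, it follows from~\eqref{eq:conv} that
\[
 Y=P^\beta T-\Pi'\qquad\text{and}\qquad V=P^{\beta-1/2}T\Lambda^{\mu/2}
\]
are bounded on $L^2$. As $k\gamma+\beta=Nk-n$, the bound~\eqref{eq:lead} says that $\omega(P^{k\gamma}Y)<\mu k\gamma$. By convexity $\omega(P^{1/2}Y)<\mu/2$, so $P^{1/2}Y\Lambda^{-\mu/2}$ is compact.

Put $J=P^{1/2}\Pi'\Lambda^{-\mu/2}$, so that $J^*J=F$. Using $PT\equiv TP'$ we find, modulo compact operators,
\[
 J=P^{\beta+1/2}T\Lambda^{-\mu/2}=P^{\beta-1/2}TP'\Lambda^{-\mu/2}=VF .
\]
Hence $F\leq\|V\|^2F^2$ in the Calkin algebra. This excludes essential spectrum in $(0,\|V\|^{-2})$.
\end{proof}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition (iii) implies (iv) by Lemma~\ref{lem:closed} and Propositions~\ref{prop:direct} and~\ref{prop:Ls}. Clearly (iv) implies (ii), and (ii) implies (i).

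Assume (i). Suppose that we have found mutually orthogonal Rockland blocks $\Pi_1,\dots,\Pi_j$, $j\geq0$, of decreasing orders, such that $P\Pi'$ has smaller order than all of them, where $\Pi'=1-\sum_{i\leq j}\Pi_i$. The operator $A\Pi_i-\Pi_iL_i^{-\alpha}$ is in $\cA$, and by Lemma~\ref{lem:pert} it has $\omega=-\infty$. Thus
\begin{equation}\label{eq:APi}
 A\Pi_i\equiv\Pi_iL_i^{-\alpha}.
\end{equation}
Taking adjoints, we see that $\Pi_i$, and hence $\Pi'$, commutes with $A$ modulo smoothing operators.

If $P\Pi'$ is not smoothing, we apply Proposition~\ref{prop:gap} and then Proposition~\ref{prop:split} to $\Pi'P\Pi'$. This gives a new block $\Pi_{j+1}\leq\Pi'$ and a remainder of smaller order. By~\eqref{eq:APi} we have $-\alpha m_i\leq\omega(A)$, so the orders $m_i$ are bounded below. They decrease by at least $1$ at each step, so the process stops, and $P$ is Rockland by blocks.

Since $P$ is regular, Proposition~\ref{prop:direct} gives $P^{-1}\in\cA$. The identity $PP^{-1}P=P$ then shows that $P$ has closed range in $C^\infty$. This proves (iii). Essential selfadjointness is part of Lemma~\ref{lem:closed}.
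\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Clearly (a) implies (b). It also implies (c), because $P^{-1}\in\Psi^{-m}$.

If (b) holds, then so does~\eqref{eq:Ps}. The numbers $m_j\alpha$ are distinct modulo $\Z$, and no $\Pi_jL_j^{-\alpha}$ is smoothing. So there is exactly one block. Its order is $m$, and (a) follows.

If (c) holds, then $T=P\Lambda^{-m}$ has closed range. Its Moore-Penrose inverse $T^+$ lies in $\Psi^0$ by Lemma~\ref{lem:zero}. Then $G=\Lambda^{-m}T^+\in\Psi^{-m}$ satisfies $PGP=P$, so $P$ has closed range in $C^\infty$. Proposition~\ref{prop:split} gives a block $\Pi$ of order $m$ with $P'=P(1-\Pi)\in\Psi^{m-1}$. We have $P'\equiv P'GP'$, so if $P'$ has order $m-k$, then it has order $m-2k$. Hence $P'\equiv0$, and \eqref{eq:Ps} gives (a).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
For $s\geq0$ take $P=e^{-\Delta}$. Then $P^s\in\cA$, but $P^{-1}\notin\cA$.

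For rational $s$, let $\Delta$ be scalar, and let $\varphi$ be a real smooth function whose range contains $[0,1]$. On the trivial bundle $\C^2$ consider
\[
 D=\begin{pmatrix}\Delta^2&\varphi\Delta^3\\0&\Delta^2\end{pmatrix},\qquad
 D^{-1}=\begin{pmatrix}\Delta^{-2}&-\Delta^{-2}\varphi\Delta\\0&\Delta^{-2}\end{pmatrix}\in\Psi^{-\kappa}.
\]
Modulo compact operators, $\Delta^{-3}D^*D\Delta^{-3}$ is $\operatorname{diag}(0,\varphi^2)$, whose essential spectrum contains $[0,1]$. By Proposition~\ref{prop:split}, $D^*D$ is not Rockland by blocks. So $(D^*D)^{-\alpha}\notin\cA$ for every irrational $\alpha>0$. If $j\geq1$ is a denominator of $s$, then $P=(D^*D)^j$ has the required properties.
\end{proof}

\section{Spectral asymptotics}\label{sec:spec}
\begin{proof}[Proof of Theorem~\ref{thm:weyl}]
Let $\Pi_\infty=1-\sum\Pi_j$ and $P_1=\sum\Pi_jL_j+\Pi_\infty P\Pi_\infty$. Then $R=P-P_1$ is smoothing. So $P$ is essentially selfadjoint, and it has the same essential spectrum as $P_1$, which is bounded.

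Take $c>\|\Pi_\infty P\Pi_\infty\|$. After increasing $c$ slightly, we may assume that it is not an eigenvalue of $P$ or of any $L_j$. For $|z|=c$ the resolvent $\rho(z)=(P_1-z)^{-1}$ is bounded on every $W^a$, continuously in $z$. Therefore
\[
 (P-z)^{-1}-\rho(z)=-\rho(z)R\rho(z)+\rho(z)R(P-z)^{-1}R\rho(z)
\]
is a continuous family of smoothing operators. Integrating it gives $1_{[0,c]}(P)\equiv\Pi_\infty$. Thus $P_c=P\,1_{(c,\infty)}(P)$ is a \pdo\ which is Rockland by blocks, with the same blocks $\Pi_j$. It is regular, since its negative powers are bounded.

We apply \eqref{eq:Ps} and \eqref{eq:Ls} to $P_c$. The families $F^j(s)=\Pi_jf_{-s}(t^{m_j}L_j)$, with a suitable $f$ for each $j$, are entire in $\cS$. By Proposition~\ref{prop:fL} they grow polynomially on vertical strips. For $\Re s$ large,
\[
 P_c^{-s}(x,x)=\sum_j\int_0^1t^{m_js-Q}F^j(s)^\sharp(x,t,0)\frac{dt}t+R(-s)(x,x).
\]
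Taylor expansion at $t=0$ continues this function meromorphically to $\C$, with values in smooth sections. It has at most simple poles, at the points $(Q-k)/m_j$, and it grows polynomially on vertical strips away from them. We now shift the contour to the left in
\[
 e^{-\tau P}1_{(c,\infty)}(P)=\frac1{2\pi i}\int_{\Re s=C}\Gamma(s)\tau^{-s}P_c^{-s}\,ds,\qquad C\gg1 .
\]
This proves 1). The logarithms come from the double poles at nonpositive integers.

Let $s_0=Q/m_l$. We may choose $f$ so that $f_{-s_0}=g^2$, with $g\in C_c^\infty(0,\infty)$ nonnegative. Put $G=\Pi_lg(t^{m_l}L_l)\in\cS$. The residue of $\operatorname{Tr}P_c^{-s}$ at $s_0$ is
\[
 m_l^{-1}\lim_{t\to0}t^Q\|G_t\|_{HS}^2 .
\]
If it were zero, then $G^\sharp$ would vanish at $t=0$. But $\int_0^1t^{m_l}G_t\frac{dt}t$ is a positive multiple of $\Pi_lL_l^{-1}$. By Lemma~\ref{lem:int} this operator would have order $-m_l-1$, and $\Pi_l$ would be compact. So the residue is positive, and Karamata's theorem gives 2).
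\end{proof}

For differential operators the remainder left by the first block drops by two orders.

\begin{lemma}\label{lem:parity}
Let $P$ be a nonnegative differential operator of even order $m$, and let $\Pi$ be as in Proposition~\ref{prop:split}~(4). Then $P(1-\Pi)\in\Psi^{m-2}$.
\end{lemma}
\begin{proof}
Put $P'=(1-\Pi)P(1-\Pi)\in\Psi^{m-1}$. The families
\[
 F=(1-\Pi)\psi(t\Lambda),\qquad G=t^{m-1}\psi(t\Lambda)P'\psi(t\Lambda)
\]
are in $\cS$, and $tG=F^*t^mPF$. Fix $y\in M$ and $\xi\in\cE_y$. In the Schwartz space we have an expansion
\[
 u(t)=t^{Q/2}U_{y,t}\chi_yF_t(\cdot,y)\xi=u_0+tu_1+O(t^2).
\]
By (C2), $U_{y,t}\,t^mP\,U_{y,t}^*=P_0+tP_1+O(t^2)$, where $P_0$ and $P_1$ are symmetric and have polynomial coefficients. Since $t^mPF\in t\cS$, we have $P_0u_0=0$.

The rescaling and this expansion of $t^mP$ also make sense for $t<0$, where $t^mP$ is still nonnegative. Testing on a cut-off of $u_0$ gives $t\br{P_1u_0,u_0}+O(t^2)\geq0$ for both signs of $t$. Hence $\br{P_1u_0,u_0}=0$. It follows that
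\[
 t^{Q+1}\br{G_t(y,y)\xi,\xi}=\br{(P_0+tP_1)u(t),u(t)}+O(t^2)=O(t^2).
\]
As $G_t\geq0$, the Cauchy-Schwarz inequality shows that $G^\sharp$ vanishes at $t=0$. So $\|G_t\|=O(t)$.

The seminorm $q(u)=\br{P'u,u}^{1/2}$ therefore satisfies $q(\psi(t\Lambda)u)\leq Ct^{1-m/2+a}\|u\|_a$. By~\eqref{eq:LP}, $q(u)\leq C\|u\|_a$ for every $a>\frac m2-1$. Lemma~\ref{lem:order} now gives $P'\in\Psi^{m-2}$.
\end{proof}

Corollary~\ref{cor:two} follows from Proposition~\ref{prop:split}, Lemma~\ref{lem:parity} and Theorem~\ref{thm:weyl}.

\section{Weyl asymptotics in CR and contact geometry}\label{sec:geom}
Let $M^{2n+1}$ be a contact manifold, so that $Q=2n+2$. We use frames in which $[X_j,X_{n+j}]=-X_0$ modulo $H$ and the other brackets of $X_1,\dots,X_{2n}$ lie in $H$. Consider operators with principal part
\begin{equation}\label{eq:sub}
 -(X_1^2+\dots+X_{2n}^2)-i\beta X_0,
\end{equation}
where $\beta$ is a constant real diagonal matrix. They satisfy the Rockland condition exactly when no entry of $\beta$ is in the discrete set $\pm(n+2\N_0)$; see~\cite[Thm.~18.4]{BG}.

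Let $L$ be a reference operator with principal part~\eqref{eq:sub} for $\beta=0$. Up to a constant factor, subtracting $\varepsilon L$ replaces $\beta$ by $\beta/(1-\varepsilon)$. For small $\varepsilon>0$ the entries of this matrix avoid that set. So Corollary~\ref{cor:two} applies to every nonnegative operator with principal part~\eqref{eq:sub}, hypoelliptic or not.

\begin{example}
The horizontal sublaplacian of a calibrated metric has principal part~\eqref{eq:sub} in every degree. Up to a constant factor, so do the Kohn Laplacian and the horizontal sublaplacian of a Levi metric on a nondegenerate CR manifold (see~\cite[Sects.~10, 11]{Po1}). Hence in \emph{every} degree, and with no embeddability assumption, these operators have bounded essential spectrum and satisfy $N(\lambda)\sim\nu\lambda^{n+1}$ with $\nu>0$. For the Kohn Laplacian, compare~\cite{HHS}.
\end{example}

\begin{example}
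On a closed embeddable strictly pseudoconvex CR manifold, Takeuchi~\cite{Tk} showed that the partial inverse of the critical CR GJMS operator $P_{n+1}$ is a \pdo\ of order $-(2n+2)$. Theorem~\ref{thm:single} therefore applies to $P_{n+1}^2$. So $|P_{n+1}|^s$ is a holomorphic family of order $(2n+2)s$. By Theorem~\ref{thm:weyl}, the number of nonzero eigenvalues in $[-\lambda,\lambda]$ is asymptotic to $\nu\lambda$, with $\nu>0$.
\end{example}

\begin{example}
On a closed strictly pseudoconvex CR manifold, let $P=\square_b^2+\Delta_b$ act on functions, and let $L=1+\Delta_b$. The principal symbol of $P-\varepsilon L^2$ is the product of those of $\square_b\pm\sqrt\varepsilon\,\Delta_b$. Both factors satisfy the Rockland condition for small $\varepsilon>0$. So $P$ has a block $\Pi_1$ of order $4$.

The projection $\Pi_2=1-\Pi_1$ has infinite rank, because $P$ is not Rockland. By Lemma~\ref{lem:parity} we have $P\Pi_2\in\Psi^2$. Moreover
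\[
 \Pi_1L\Pi_1+\Pi_2(P+1)\Pi_2\geq\Pi_1L\Pi_1+\Pi_2L\Pi_2\geq\tfrac12L .
\]
So the left-hand side is a reference operator, and $\Pi_2$ is a Rockland block of order $2$. As $P$ has a parametrix in $\cA$, it has closed range in $C^\infty$. Hence $P^s$ is the sum of two holomorphic families, of orders $4s$ and $2s$, and neither can be dropped. Although $P$ is hypoelliptic of order $4$, its counting function is asymptotic to $\nu\lambda^{n+1}$, whereas that of a Rockland operator of order $4$ grows like $\lambda^{(n+1)/2}$.
\end{example}

\end{document}
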